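\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=25mm, right=25mm]{geometry}
\newtheorem{Def}{\bf Definition}[subsection]
\newtheorem{Thm}[Def]{\bf Theorem}
\newtheorem{Lem}[Def]{\bf Lemma}
\newtheorem{Cor}[Def]{\bf Corollary}
\newtheorem{Pro}[Def]{\bf Proposition}
\newtheorem{Rem}[Def]{\bf Remark}
\newtheorem{IThm}{\bf Theorem}
\renewcommand{\theIThm}{\Alph{IThm}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}

\begin{document}
\title{\bf Weak Exactness and Descent of Nuclear Maps to Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nuclear map which vanishes on an ideal is known to induce a nuclear map on the quotient if its domain is locally reflexive. Whether this holds for all domains is a question going back to Dadarlat. We answer it in the negative.
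We first show that a von Neumann algebra is weakly exact if and only if nuclear maps into it descend to weakly nuclear maps on quotients.
In the last section, we use small cancellation theory to construct a nuclear $*$-homomorphism whose range is exact but is not nuclearly embedded in the target.
\end{abstract}

\section{\bf Introduction}

A completely positive (c.p.) map between $C^*$-algebras is \textit{nuclear} if it approximately factors through matrix algebras in the point-norm topology. Nuclearity is preserved by composition on either side. It is much less clear whether one can cancel a quotient map, and the following question goes back to the work of Dadarlat \cite{Da}.
\begin{itemize}
\item Let $\theta\colon A\to B$ be a nuclear map which vanishes on an ideal $J$ of $A$. Is the induced map $\dot\theta\colon A/J\to B$ nuclear?
\end{itemize}
A positive answer would contain the deep facts that nuclearity and exactness pass to quotients. The difficulty is that the maps $A\to\M_n$ which approximate $\theta$ have no reason to vanish on $J$.

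The answer is yes if $A$ is exact \cite{Da}. More generally it is yes if the extension is locally split, since one can then lift a finite dimensional operator system of $A/J$ and apply Arveson's extension theorem. By Effros and Haagerup \cite{EH}, this covers all locally reflexive $A$. Zhao and Dong \cite{ZD} recently showed that this class is strictly larger than that of exact $C^*$-algebras. To our knowledge, the general case has remained open, both for c.p.\ maps and for $*$-homomorphisms.

In this paper, we move the hypothesis from the domain to the target. Weak exactness for von Neumann algebras was introduced by Kirchberg \cite{Ki1} and characterized locally by Ozawa \cite{Oz1}. Isono \cite{Is} extended it to $C^*$-algebras with a fixed representation. He observed that, in Ozawa's argument on condition (AO), local reflexivity of an algebra can be exchanged for weak exactness on the side of its commutant. We make the same exchange in the question above, and we find that weak exactness is also necessary.

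\begin{IThm}[Theorem \ref{char}]\label{A}
A von Neumann algebra $M$ is weakly exact if and only if, for every nuclear u.c.p.\ map $\theta\colon A\to M$ which vanishes on an ideal $J$, the induced map $\dot\theta\colon A/J\to M$ is weakly nuclear.
\end{IThm}

The new part is the ``if'' part. It shows that the answer is negative for u.c.p.\ maps into the von Neumann algebra of any non-exact group. On the other hand, the answer is positive for every domain if the target is exact (Corollary \ref{pos}).

To prove Theorem \ref{A}, we compress a weakly nuclear map by a large projection. This destroys multiplicativity, so $*$-homomorphisms need a different argument. Our main result is that the answer is negative for them as well.

\begin{IThm}[Theorem \ref{main}]\label{B}
There exist $n\in\mathbb N$, a separable unital $C^*$-algebra $B$, and a nuclear unital $*$-homomorphism $\pi\colon C^*(\mathbb F_n)\to B$ such that the induced map $C^*(\mathbb F_n)/\ker\pi\to B$ is not nuclear. Moreover, the range of $\pi$ is exact.
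\end{IThm}

The construction follows the scheme by which Ozawa \cite{Oz1} and Isono \cite{Is} pass from local matricial approximations to a single limit object. At each stage we make a small correction which keeps all approximations obtained so far. In our setting, each correction multiplies the generators by a slowly varying function on a Bernoulli shift. The same correction allows us to add the cycles of a new finite graph to the relations of a small cancellation group.

Several other known ideas enter the proofs. Egorov type arguments were used for weak exactness by Ding and Peterson \cite{DP}. Random labellings of graphs of large girth are due to Gromov \cite{Gro}, and labellings which avoid all earlier relators were constructed by Osajda \cite{Os}. Contracting a representation along an almost central element comes from Voiculescu \cite{Vo}. Detecting non-exactness by finite dimensional representations goes back to Wassermann \cite{Wa}.

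We do not decide whether the range of a nuclear $*$-homomorphism is always exact. This is the question above for $*$-homomorphisms into $\B(H)$.
\\[1em]
${\bf \bullet Notation}$

\nopagebreak
We write $\odot$, $\otimes$ and $\vt$ for the algebraic, minimal and von Neumann tensor products. Domains of maps are unital $C^*$-algebras, and $J\lhd A$ means that $J$ is a proper closed ideal of $A$. The left and right regular representations of a group $\Gamma$ are $\lambda$ and $\rho$, and $L\Gamma=\lambda(\Gamma)''$. Full and reduced crossed products are denoted by $\rtimes$ and $\rtimes_r$. Standard facts are taken from \cite{BO}.

\section{\bf Preliminaries}

\subsection{\bf Nuclear and weakly nuclear maps}\label{nuc}

A map $A\to B$ is \textit{factorable} if it is a composition $A\to\M_n\to B$ of c.p.\ maps. Factorable maps are closed under sums and under composition with c.p.\ maps. A u.c.p.\ map is nuclear if and only if it is a point-norm limit of factorable maps \cite[Section 3.8]{BO}. A u.c.p.\ map into a von Neumann algebra is \textit{weakly nuclear} if it is a point $\sigma$-weak limit of contractive factorable maps. By convexity, we can then take the limit in the point $\sigma$-strong topology. For the same reason, a u.c.p.\ map $A\to B$ is nuclear if and only if it is weakly nuclear as a map into $B^{**}$.

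We use the following criterion of Kirchberg (see \cite[Theorem 3.8.5]{BO}).
\begin{itemize}
\item A u.c.p.\ map $\theta\colon A\to M\subset\B(H)$ is weakly nuclear if and only if
\[
\theta\times\id\colon A\odot M'\longrightarrow\B(H)\ ;\ a\otimes y\longmapsto\theta(a)y
\]
is min-continuous. In this case it extends to a u.c.p.\ map on $A\otimes M'$.
\end{itemize}

\subsection{\bf Exactness and weak exactness}

A $C^*$-algebra $A\subset\B(H)$ is exact if and only if this inclusion is nuclear. Exactness passes to subalgebras, to quotients, and to extensions which have a c.p.\ splitting. The reduced crossed product of an abelian $C^*$-algebra by a free group is exact. See \cite{Ki2} and \cite[Chapter 10]{BO}.

\begin{Def}[\cite{Ki1}, {\cite[Definition 3.1.1]{Is}}]\upshape
Let $C$ be a $C^*$-subalgebra of a von Neumann algebra $N$. Consider $J\lhd A$ and a $*$-representation $\Pi$ of $A\otimes C$ which vanishes on $J\otimes C$ and is $\sigma$-weakly continuous on $1\otimes C$. We say $C$ is \textit{weakly exact in} $N$ if, for all such data, the induced representation of $(A/J)\odot C$ is min-continuous. We say $N$ is \textit{weakly exact} if this holds for $C=N$.
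\end{Def}

Clearly $N$ is weakly exact if and only if $N^{\rm op}$ is. We need three known results.
\begin{itemize}
\item A von Neumann algebra with a $\sigma$-weakly dense exact $C^*$-subalgebra is weakly exact \cite{Ki1}.
\item If $N$ has separable predual and some $\sigma$-weakly dense $C^*$-subalgebra is weakly exact in $N$, then $N$ is weakly exact \cite[Corollary 3.1.5]{Is}.
\item For a discrete group $\Gamma$, $L\Gamma$ is weakly exact if and only if $\Gamma$ is exact \cite[Corollary 3]{Oz1}.
\end{itemize}

\subsection{\bf Graphical small cancellation}

Let $Y$ be an oriented graph whose edges are labelled by a finite set $S$. Assume that no two edges with the same label have the same source or the same target. Every reduced path then reads a reduced word in $S^{\pm1}$. A \textit{piece} is a word which is read on two distinct reduced paths. We say $Y$ satisfies $C'(1/6)$ if every subpath of a simple cycle $C$ which reads a piece has length less than $|C|/6$. Let $G(Y)$ be the group generated by $S$ whose relators are the words read on the cycles of $Y$.

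The following is the graphical form of Greendlinger's lemma; see \cite{Ol} and \cite{Gru}. In this generality, it follows from the graphical van Kampen lemma of \cite{Gru} and the classical argument of \cite[Section V.4]{LS}.

\begin{Thm}\label{green}
Assume $Y$ satisfies $C'(1/6)$. Let $u$ be a non-empty cyclically reduced word which is trivial in $G(Y)$. Then there is a simple cycle $C$ in $Y$ such that some cyclic permutation of $u$ has a subword of length greater than $|C|/2$ which is read on a subpath of $C$.
\end{Thm}

\section{\bf Weak Exactness and Nuclear Maps}

In this section, we treat u.c.p.\ maps and prove Theorem \ref{A}.

\subsection{\bf From weak nuclearity to nuclearity}

Recall the non-commutative Egorov theorem \cite[Theorem II.4.13]{Ta}:
\begin{itemize}
\item if $0$ is in the strong closure of a bounded set $\mathcal Y\subset M$, then for any normal state $\varphi$ and $\epsilon>0$, there exist a projection $p\in M$ and a sequence $y_n\in\mathcal Y$ such that $\varphi(1-p)<\epsilon$ and $\|y_np\|\to0$.
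\end{itemize}

\begin{Lem}\label{egorov}
Let $A$ be separable and $\theta\colon A\to M\subset\B(H)$ be a weakly nuclear u.c.p.\ map. For any unit vector $\xi\in H$ and $\epsilon>0$, there is a projection $p\in M$ such that $\|\xi-p\xi\|<\epsilon$ and $p\theta(\cdot)p$ is a point-norm limit of factorable maps.
\end{Lem}
\begin{proof}
Take a net of contractive factorable maps $\theta_i$ which converges to $\theta$ in the point $\sigma$-strong topology. Take also a dense sequence $(a_k)$ in the unit ball of $A$. The bounded net
\[
y_i:=\sum_k2^{-k}\,(\theta_i(a_k)-\theta(a_k))^*(\theta_i(a_k)-\theta(a_k))
\]
converges to $0$ strongly. Hence there are a projection $p$ with $\|\xi-p\xi\|<\epsilon$ and a sequence of indices $i_n$ with $\|y_{i_n}p\|\to0$. Since $\|(\theta_i(a_k)-\theta(a_k))p\|^2\le2^k\|py_ip\|$, the maps $p\theta_{i_n}(\cdot)p$ converge to $p\theta(\cdot)p$ in the point-norm topology.
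\end{proof}

\subsection{\bf A characterization of weak exactness}

\begin{Thm}\label{char}
For a von Neumann algebra $M$, the following are equivalent.
\begin{itemize}
\item[$(1)$] The algebra $M$ is weakly exact.
\item[$(2)$] For any $J\lhd A$ and any weakly nuclear u.c.p.\ map $\theta\colon A\to M$ with $\theta(J)=0$, the map $\dot\theta$ is weakly nuclear.
\item[$(3)$] For any $J\lhd A$ with $A$ separable and any nuclear u.c.p.\ map $\theta\colon A\to M$ with $\theta(J)=0$, the map $\dot\theta$ is weakly nuclear.
\end{itemize}
\end{Thm}
\begin{proof}
We represent $M$ standardly on $H$ and put $N:=M'\simeq M^{\rm op}$. The implication (2)$\Rightarrow$(3) is trivial.

(1)$\Rightarrow$(2). Let $(\Pi,V)$ be the minimal Stinespring dilation of $\theta\times\id$ on $A\otimes N$. It satisfies
\[
\langle\Pi(a\otimes y)\Pi(a_1\otimes y_1)V\xi,\Pi(a_2\otimes y_2)V\eta\rangle=\langle\theta(a_2^*aa_1)\,y_2^*yy_1\xi,\eta\rangle .
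\]
So $\Pi$ is normal on $1\otimes N$ and vanishes on $J\otimes N$. Since $N$ is weakly exact, $\Pi$ induces a min-continuous representation of $(A/J)\odot N$. Its compression by $V$ is $\dot\theta\times\id$, and hence $\dot\theta$ is weakly nuclear.

(3)$\Rightarrow$(1). Suppose $N$ is not weakly exact. Then we can find $J\lhd A$, a representation $\Pi$ of $A\otimes N$ which is normal on $1\otimes N$ and vanishes on $J\otimes N$, an element $b\in A\odot N$, and a unit vector $\zeta$ such that
\begin{equation}\label{wit}
|\langle\Pi(b)\zeta,\zeta\rangle|>\|\dot b\|_{(A/J)\otimes N}.
\end{equation}
We may assume $A$ is separable, by passing to the subalgebra generated by the left legs of $b$.

Since $H$ is standard, there is $\xi\in H$ with $\langle y\xi,\xi\rangle=\langle\Pi(1\otimes y)\zeta,\zeta\rangle$ for $y\in N$. Let $V$ be the partial isometry with initial space $\overline{N\xi}$ given by $y\xi\mapsto\Pi(1\otimes y)\zeta$. It intertwines the two representations of $N$. Fix a state $\chi$ on $A$ which vanishes on $J$, and put
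\[
\theta_1(a):=V^*\Pi(a\otimes1)V+\chi(a)(1-V^*V).
\]
This is a u.c.p.\ map into $N'=M$ which vanishes on $J$. The map $\theta_1\times\id$ is the sum of $V^*\Pi(\cdot)V$ and a compression of the slice map $\chi\otimes\id$. So $\theta_1$ is weakly nuclear, and
\[
\langle(\theta_1\times\id)(b)\xi,\xi\rangle=\langle\Pi(b)\zeta,\zeta\rangle.
\]
Apply Lemma \ref{egorov} to $\theta_1$ and put $\theta(a):=p\theta_1(a)p+\chi(a)(1-p)$. Then $\theta$ is a nuclear u.c.p.\ map which vanishes on $J$. Since $p$ commutes with $N$, (\ref{wit}) gives
\[
|\langle(\dot\theta\times\id)(\dot b)\xi,\xi\rangle|>\|\dot b\|_{(A/J)\otimes N}
\]
as soon as $\|\xi-p\xi\|$ is small enough. Thus $\dot\theta$ is not weakly nuclear.
\end{proof}

\begin{Cor}\label{pos}
Let $\theta\colon A\to B$ be a nuclear u.c.p.\ map which vanishes on $J\lhd A$.
\begin{itemize}
\item[$(1)$] If $B^{**}$ is weakly exact (for example, if $B$ is exact), then $\dot\theta$ is nuclear.
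\item[$(2)$] Suppose $B$ is $\sigma$-weakly dense in a von Neumann algebra $M$ with separable predual and is weakly exact in $M$. Then $\dot\theta\colon A/J\to M$ is weakly nuclear.
\end{itemize}
\end{Cor}
\begin{proof}
For (1), apply the theorem to $B^{**}$. For (2), $M$ is weakly exact by Isono's theorem.
\end{proof}

\begin{Cor}
For any non-exact discrete group $\Gamma$, there is a nuclear u.c.p.\ map $\theta\colon A\to L\Gamma$ which vanishes on an ideal and for which $\dot\theta$ is not weakly nuclear.
\end{Cor}

\section{\bf Application to $*$-homomorphisms}

In this section, we prove Theorem \ref{B}. By Theorem \ref{char}, we should look for a target which is not weakly exact. We construct a group $\Gamma$ and a $*$-homomorphism into $\B(H)\vt L\Gamma$ at the same time.

\subsection{\bf Bernoulli shifts and finite models}

Let $F$ be the free group on a set $T$ of five elements. Let $m\ge2$ be an integer, which will be fixed in Lemma \ref{random}. Put $Z:=(\mathbb Z/m)^{F\times T}$ and let $\nu$ be the uniform product measure. We view $(w,t)$ as the edge from $w$ to $wt$ in the Cayley tree, so that $z\in Z$ is a colouring of the edges. The group $F$ acts on $Z$ from the right by $(zw)(w',t):=z(ww',t)$.

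Put $\mathcal B:=C(Z)\rtimes F$, with canonical unitaries $u_w$. Let $\kappa$ be its representation on $L^2(Z,\nu)$ given by
\[
(\kappa(fu_w)\xi)(z):=f(z)\xi(zw).
\]
The first lemma uses Ozawa's argument for wreath products \cite{Oz2}.

\begin{Lem}\label{exact}
The $C^*$-algebra $\kappa(\mathcal B)$ is exact.
\end{Lem}
\begin{proof}
The characters $\chi_\alpha$ of $Z$, where $\alpha\in\bigoplus_{F\times T}\mathbb Z/m$, form an orthonormal basis of $L^2(Z)$. We have $\kappa(\chi_\beta u_w)\chi_\alpha=\chi_{\beta+w\alpha}$, where $w\alpha$ is the left translate. Define $\zeta_\alpha\in\ell^1(F)$ by $\zeta_0:=\delta_e$ and
\[
\zeta_\alpha(w):=(1+|w|)\cdot\#\{t\in T\mid\alpha(w,t)\ne0\}\qquad(\alpha\neq0).
\]
Then $\|\zeta_\alpha\|_1\to\infty$ as $\alpha\to\infty$. For each $r$ we have
\[
|\mathrm{supp}\,\alpha|\le5\cdot\#\{w\mid|w|\le r\}+\|\zeta_\alpha\|_1/r,
\]
so $|\mathrm{supp}\,\alpha|/\|\zeta_\alpha\|_1\to0$. For fixed $\beta$ and $w$, and all but finitely many $\alpha$,
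\[
\|\zeta_{\beta+w\alpha}-\lambda(w)\zeta_\alpha\|_1\le\|\zeta_\beta\|_1+|w|\,|\mathrm{supp}\,\alpha|.
\]
Hence the unit vectors $\eta_\alpha:=(\zeta_\alpha/\|\zeta_\alpha\|_1)^{1/2}\in\ell^2(F)$ satisfy $\|\eta_{\beta+w\alpha}-\lambda(w)\eta_\alpha\|_2\to0$.

Define an isometry by $V\chi_\alpha:=\eta_\alpha\otimes\chi_\alpha$, and put $\tilde\kappa(fu_w):=\lambda(w)\otimes\kappa(fu_w)$. By Fell's absorption principle, $\tilde\kappa$ is a representation of $\mathcal B_r:=C(Z)\rtimes_rF$. For $b=\chi_\beta u_w$, the operator $V\kappa(b)-\tilde\kappa(b)V$ sends the basis to mutually orthogonal vectors whose norms tend to $0$. So it is compact, and then it is compact for all $b\in\mathcal B$. It follows that
\[
E:=\{(V^*\tilde\kappa(b)V+k,\ b)\mid b\in\mathcal B_r,\ k\ \text{compact}\}\subset\B(L^2(Z))\oplus\mathcal B_r
\]
is a $C^*$-algebra. It is an extension of $\mathcal B_r$ by the compact operators with a c.p.\ splitting, and hence is exact. Finally, $\kappa(\mathcal B)$ is contained in the image of $E$ under the first projection.
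\end{proof}

A \textit{finite model} is a finite right $F$-set $X$ with a colouring $\omega\colon X\times T\to\mathbb Z/m$. We regard $X$ as a graph with an edge $(x,t)$ from $x$ to $xt$. The formula $j(x)(w,t):=\omega(xw,t)$ defines an equivariant map $j\colon X\to Z$. Let $\nu_X$ be the image of the uniform probability measure under $j$. Let $\kappa_X$ be the representation of $\mathcal B$ on $L^2(X)$, taken for the uniform probability measure, given by
\[
(\kappa_X(fu_w)\xi)(x):=f(j(x))\xi(xw).
\]
Thanks to exactness, a single finite model approximates $\kappa$ in norm.

\begin{Lem}\label{model}
Let $\mathcal F\subset C_c(F,C(Z))$ be finite and $\epsilon>0$. There is a weak$^*$ neighbourhood $\mathcal U$ of $\nu$ with the following property. For any finite model $X$ with $\nu_X\in\mathcal U$, there is a c.p.\ map $\psi\colon\B(L^2(X))\to\B(L^2(Z))$ such that
\[
\|\psi(\kappa_X(b))-\kappa(b)\|<\epsilon\qquad(b\in\mathcal F).
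\]
\end{Lem}
\begin{proof}
By Lemma \ref{exact} and Arveson's extension theorem, there are c.p.\ maps $\phi_0\colon\B(L^2(Z))\to\M_n$ and $\psi_0\colon\M_n\to\B(L^2(Z))$ such that $\|\psi_0\phi_0(\kappa(b))-\kappa(b)\|<\epsilon$ for $b\in\mathcal F$. Normal c.p.\ maps into $\M_n$ are point-norm dense in all c.p.\ maps. So we may assume that $\phi_0$ is a finite sum $\sum_iR_i^*(\cdot)R_i$, where each $R_i\colon\mathbb C^n\to L^2(Z)$ has range in $C(Z)$.

For a finite model $X$, put $R_i^X\xi:=(R_i\xi)\circ j$ and $\phi_X:=\sum_i(R_i^X)^*(\cdot)R_i^X$. Each matrix entry of $\phi_0(\kappa(b))$ is the $\nu$-integral of a continuous function. Since $j$ is equivariant, the corresponding entry of $\phi_X(\kappa_X(b))$ is the $\nu_X$-integral of the same function. Hence $\psi:=\psi_0\circ\phi_X$ works when $\nu_X$ is close to $\nu$.
\end{proof}

Next we introduce labels. Put $S:=T\times\mathbb Z/m$ and let $F_S$ be the free group on $S$. Define a cocycle $\ell\colon Z\times F\to F_S$ by
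\[
\ell(z,t):=(t,z(e,t)),\qquad\ell(z,ww')=\ell(z,w)\ell(zw,w').
\]
The word $\ell(z,w)$ has the same length as $w$, and we recover $w$ from it by forgetting the colours. In a finite model we label the edge $(x,t)$ by $(t,\omega(x,t))$. The path from $x$ along $w$ then reads $\ell(j(x),w)$. For $q\in\mathbb N$, put
\begin{align*}
W(X,q)&:=\{\ell(j(x),w)\mid x\in X,\ |w|=q\},\\
\Omega(X,q)&:=\{z\in Z\mid\ell(z,w)\in W(X,q)\ \text{for some}\ w\in F\}.
\end{align*}
The set $\Omega(X,q)$ is clopen.

\begin{Lem}\label{random}
If $m$ is large enough, the following holds. For any weak$^*$ neighbourhood $\mathcal U$ of $\nu$ and any $\delta>0$, there are arbitrarily large $q$ and finite models $X$ such that
\begin{itemize}
\item[$(\rm i)$] the girth of $X$ is at least $7q$;
\item[$(\rm ii)$] distinct reduced paths of length $q$ in $X$ read distinct words;
\item[$(\rm iii)$] $\nu(\Omega(X,q))<\delta$;
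\item[$(\rm iv)$] $\nu_X\in\mathcal U$.
\end{itemize}
\end{Lem}
\begin{proof}
We use the graphs of Margulis \cite{Ma}. Embed $F$ in ${\rm SL}(2,\mathbb Z)$ and let $X$ be its image modulo a large prime $p$. A word of length $n$ has norm at most $C^n$ for some constant $C>1$. If it is non-trivial in $F$ and trivial modulo $p$, then $C^n\ge p-1$. Let $q$ be the integer part of $\mathrm{girth}(X)/7$. Then $q\to\infty$ as $p\to\infty$. Moreover $|X|\le p^3\le C_0^{\,q}$ for large $p$, where $C_0$ does not depend on $p$ or $m$. Fix $m$ with $m^{1/2}>10C_0^2$, and colour the edges of $X$ independently and uniformly.

Two distinct reduced paths of length $q$ can read the same word only if they follow the same $w\in F$ from distinct vertices. Let $e_1,\dots,e_q$ and $e_1',\dots,e_q'$ be their edges. Each list has no repetition, and $e_i\neq e_i'$. So the multigraph formed by the $q$ pairs $\{e_i,e_i'\}$ has no loops and has degree at most $2$. It therefore contains a forest with at least $q/2$ pairs. Thus the two words agree with probability at most $m^{-q/2}$, and (ii) fails with probability at most
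\[
|X|^2\,10^q\,m^{-q/2}\le(10C_0^2m^{-1/2})^q\longrightarrow0.
\]
For every colouring, we have $\nu(\Omega(X,q))\le|X|\,10^q\,m^{-q}\to0$, which gives (iii).

Finally, let $f$ be a locally constant function on $Z$. For large $p$, each $f(j(x))$ has mean $\int f\,d\nu$ and is independent of $f(j(x'))$ for all but boundedly many $x'$. By Chebyshev's inequality, $\int f\,d\nu_X\to\int f\,d\nu$ in probability. So (iv) holds with probability tending to $1$.
\end{proof}

\subsection{\bf Construction of the group}\label{cons}

Let $A$ be the universal unital $C^*$-algebra generated by contractions $\mathsf x_s$ $(s\in S)$. A \textit{monomial} of length $n\geq0$ is a product $\mathsf v$ of $n$ of the elements $\mathsf x_s$, $\mathsf x_s^*$. Let $\bar{\mathsf v}\in F_S$ be the corresponding product of the letters $s$, $s^{-1}$. For $s=(t,i)$, let $1_s$ be the characteristic function of $\{z\mid z(e,t)=i\}$. Any continuous $k\colon Z\to[0,1]$ defines a unital $*$-homomorphism
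\[
\sigma_k\colon A\longrightarrow\mathcal B\ ;\ \mathsf x_s\longmapsto k\,1_s\,u_t.
\]

We construct continuous functions $1=g_1\ge g_2\ge\cdots\ge0$ on $Z$, finite models $X_l$ and integers $q_1<q_2<\cdots$ by induction. Suppose $g_l$ is given. By Lemmas \ref{model} and \ref{random}, we can choose $X_l$, $q_l$ and a c.p.\ map $\psi_l\colon\B(L^2(X_l))\to\B(L^2(Z))$ such that (i) and (ii) of Lemma \ref{random} hold,
\begin{equation}\label{approx}
\|\psi_l(\kappa_{X_l}(\sigma_{g_l}(\mathsf v)))-\kappa(\sigma_{g_l}(\mathsf v))\|<1/l
\end{equation}
for all monomials $\mathsf v$ of length at most $l$, and $\Omega_l:=\Omega(X_l,q_l)$ satisfies
\begin{equation}\label{small}
\#\{w\in F\mid|w|\le2^l\}\cdot\nu(\Omega_l)<2^{-l}/10.
\end{equation}
Put $W_l:=W(X_l,q_l)$ and $d_l(z):=\inf\{|w|\mid zw\in\Omega_l\}$, and define
\[
h_l(z):=\min\{1,\ 2^{-l}\max\{d_l(z)-1,0\}\},\qquad g_{l+1}:=g_lh_l.
\]
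The function $h_l$ is locally constant. It vanishes where $d_l\le1$, equals $1$ where $d_l>2^l$, and satisfies
\begin{equation}\label{lip}
|h_l(zw)-h_l(z)|\le2^{-l}|w|.
\end{equation}
This completes the induction. The pointwise limit $g:=\lim_lg_l$ is a Borel function, and (\ref{small}) gives
\begin{equation}\label{mass}
\int g\,d\nu\ge9/10.
\end{equation}

Let $k\ge0$ be a function on $Z$. We say the edge from $z$ to $zt$ is $k$-\textit{open} if $k(z)>0$. A path is $k$-open if all its edges are, whichever direction it traverses them in. We use the same words in a finite model via $j$. A reduced path which reads a word of $W_l$ starts in $\Omega_l$. The source of its first edge then has $d_l\le1$, so $h_l$ vanishes there. Hence we have the following property.
\begin{itemize}
\item[$(*)$] The word read on a $g_{l+1}$-open reduced path has no subword in $W_1\cup\cdots\cup W_l$.
\end{itemize}
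Let $Y_l$ be the graph with vertex set $X_l$ whose edges are the $g_l$-open edges of $X_l$. Put
\[
Y:=\bigsqcup_lY_l,\qquad\Gamma:=G(Y).
\]

\begin{Lem}\label{inj}
Let $z\in Z$ and $w\in F\setminus\{e\}$. If the path from $z$ along $w$ is $g$-open, then $\ell(z,w)\ne e$ in $\Gamma$.
\end{Lem}
\begin{proof}
We first check $C'(1/6)$. Let $u$ be a word of length at least $q_l$ which is read on a reduced path in $Y_l$. By (ii), it is read on no other path in $Y_l$. Its initial subword of length $q_l$ lies in $W_l$, so by $(*)$ it is not read in $Y_{l'}$ for $l'>l$. If it were read in $Y_{l'}$ for some $l'<l$, it would have a subword in $W_{l'}$, contradicting $(*)$ for $Y_l$. So pieces read in $Y_l$ have length less than $q_l$. Cycles in $Y_l$ have length at least $7q_l$, and hence $Y$ satisfies $C'(1/6)$.

Suppose $\ell(z,w)$ is trivial in $\Gamma$. Apply Theorem \ref{green} to its cyclic reduction, which is a non-empty subword. For some $l$, a cyclic permutation of this subword contains a word of length greater than $3q_l$ which is read in $Y_l$. So $\ell(z,w)$ itself has a subword in $W_l$. This contradicts $(*)$, since $g\le g_{l+1}$.
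\end{proof}

\subsection{\bf Main theorem}

Put $M:=\B(L^2(Z))\vt L\Gamma$, acting on $L^2(Z)\otimes\ell^2(\Gamma)$. We identify a bounded Borel function $k$ on $Z$ with the multiplication operator $k\otimes1\in M$. Any Borel function $k\colon Z\to[0,1]$ defines a unital $*$-homomorphism
\[
\pi_k\colon A\longrightarrow M\ ;\ \mathsf x_s\longmapsto k\,1_s\,\kappa(u_t)\otimes\lambda(s)\qquad(s=(t,i)).
\]
Our $*$-homomorphism is $\pi:=\pi_g$.

\begin{Pro}\label{isnuc}
The $*$-homomorphism $\pi\colon A\to M$ is nuclear.
\end{Pro}
\begin{proof}
We first approximate the $l$-th stage. The cycles of $Y_l$ read trivial words in $\Gamma$. So we can choose $\gamma_x\in\Gamma$ $(x\in X_l)$ such that $\gamma_{xt}=\gamma_xs$ whenever $(x,t)$ is an edge of $Y_l$ with label $s$. Put
\[
U:=\sum_{x\in X_l}e_{x,x}\otimes\lambda(\gamma_x)\in\B(L^2(X_l))\otimes L\Gamma.
\]
For $r\in[0,1]$, write $\tau_r:=\kappa_{X_l}\circ\sigma_{rg_l}$. The operator $\tau_r(\mathsf x_s)$ is a linear combination of matrix units $e_{x,xt}$, where $(x,t)$ runs over the edges of $Y_l$ with label $s$. Therefore $U^*(\tau_r(\mathsf x_s)\otimes1)U=\tau_r(\mathsf x_s)\otimes\lambda(s)$. It follows that
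\[
U^*(\tau_r(\mathsf v)\otimes1)U=\tau_r(\mathsf v)\otimes\lambda(\bar{\mathsf v})
\]
for every monomial $\mathsf v$. The map
\[
\Phi_{l,r}\colon A\longrightarrow M\ ;\ a\longmapsto(\psi_l\otimes\id)\big(U^*(\tau_r(a)\otimes1)U\big)
\]
is factorable, since it factors through $\B(L^2(X_l))$. For a monomial $\mathsf v$ of length $n\le l$, we have
\begin{align*}
\Phi_{l,r}(\mathsf v)&=r^n\,\psi_l(\kappa_{X_l}(\sigma_{g_l}(\mathsf v)))\otimes\lambda(\bar{\mathsf v}),\\
\pi_{rg_l}(\mathsf v)&=r^n\,\kappa(\sigma_{g_l}(\mathsf v))\otimes\lambda(\bar{\mathsf v}).
\end{align*}
So (\ref{approx}) gives
\begin{equation}\label{stage}
\|\Phi_{l,r}(\mathsf v)-\pi_{rg_l}(\mathsf v)\|\le1/l\qquad(r\in[0,1]).
\end{equation}

Next, we show that the later corrections keep this approximation. Put $k_l:=\prod_{l'\ge l}h_{l'}$, so that $g=k_lg_l$. By (\ref{lip}),
\begin{equation}\label{lip2}
|k_l(zw)-k_l(z)|\le2^{1-l}|w|.
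\end{equation}
Fix $N\in\mathbb N$. Take continuous functions $f_0,\dots,f_N\ge0$ on $[0,1]$ such that $\sum_if_i^2=1$ and $f_i(r)=0$ for $|r-i/N|\ge1/N$. Define
\[
\Psi_{N,l}:=\sum_{i=0}^Nf_i(k_l)\,\Phi_{l,i/N}(\cdot)\,f_i(k_l),\qquad
\Psi'_{N,l}:=\sum_{i=0}^Nf_i(k_l)\,\pi_{(i/N)g_l}(\cdot)\,f_i(k_l).
\]
The map $\Psi_{N,l}$ is factorable. Let $\mathsf v$ be a monomial of length $n\le l$. By (\ref{stage}) and $\sum_if_i^2=1$, we have $\|\Psi_{N,l}(\mathsf v)-\Psi'_{N,l}(\mathsf v)\|\le1/l$.

Move all functions to the left of the unitaries $\kappa(u_t)^{\pm1}$. We obtain $w,w_1,\dots,w_n\in F$ of length at most $n$, depending only on $\mathsf v$, such that $\pi(\mathsf v)=a_l\,\pi_{g_l}(\mathsf v)$ and $\Psi'_{N,l}(\mathsf v)=b_l\,\pi_{g_l}(\mathsf v)$. Here
\[
a_l(z):=\prod_{i=1}^nk_l(zw_i),\qquad b_l(z):=\sum_{i=0}^N(i/N)^nf_i(k_l(z))f_i(k_l(zw)).
\]
By (\ref{lip2}), $\|a_l-k_l^n\|_\infty\to0$ as $l\to\infty$. We also have $|\sum_i(i/N)^nf_i(r)^2-r^n|\le n/N$ for $r\in[0,1]$. So (\ref{lip2}) and uniform continuity of the $f_i$ give $\limsup_l\|b_l-k_l^n\|_\infty\le n/N$. Altogether,
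\[
\limsup_{l\to\infty}\|\Psi_{N,l}(\mathsf v)-\pi(\mathsf v)\|\le n/N.
\]
Monomials span a dense subspace of $A$, and $\|\Psi_{N,l}\|=\|\Psi_{N,l}(1)\|\le2$. Since $N$ is arbitrary, $\pi$ is a point-norm limit of factorable maps.
\end{proof}

The finite models do not define representations of $\pi(A)$. The next lemma shows that $\pi(A)$ only sees trees.

\begin{Lem}\label{tree}
Let $C$ be the unital $C^*$-subalgebra of $\ell^\infty(Z)\rtimes_rF$ generated by the elements $g\,1_s\,u_t$, where $s=(t,i)\in S$. There is a unital $*$-homomorphism from $C$ onto $\pi(A)$ which sends $g\,1_s\,u_t$ to $\pi(\mathsf x_s)$. In particular, $\pi(A)$ is exact and $\|\sum_s\pi(\mathsf x_s)\|\le4$.
\end{Lem}
\begin{proof}
The formula $(z,\gamma)w:=(zw,\ell(z,w)^{-1}\gamma)$ defines a measure preserving right action of $F$ on $Z\times\Gamma$. For $y=(z,\gamma)$ and $\xi\in L^2(Z\times\Gamma)$, we have
\[
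(\pi(\mathsf x_s)\xi)(y)=g(z)1_s(z)\,\xi(yt).
\]
Join $y$ to $yt$ if $g(z)>0$, and write $[y]$ for the connected component of $y$. Let $F_z$ be the set of all $w\in F$ such that the path from $z$ along $w$ is $g$-open. Then $[y]=yF_z$. If $w\neq w'$ are in $F_z$, the path from $zw$ along $w^{-1}w'$ is $g$-open. So by Lemma \ref{inj}, the $\Gamma$-coordinates of $yw$ and $yw'$ are distinct.

Fix an enumeration of $\Gamma$. Let $D$ be the set of points whose $\Gamma$-coordinate is the least one in their component. This is a Borel set which meets each component exactly once. Since the action preserves the measure,
\[
L^2(Z\times\Gamma)\simeq\int_D^\oplus\ell^2([y])\,dy,
\]
and $\pi$ decomposes accordingly.

For $z\in Z$, the algebra $\ell^\infty(Z)\rtimes_rF$ acts on $\ell^2(F)$ by $(fu_{w'}\xi)(w)=f(zw)\xi(ww')$. The subspace $\ell^2(F_z)$ is reducing for $C$. Under the bijection $F_z\ni w\mapsto yw\in[y]$, the element $g\,1_s\,u_t$ acts as the fibre of $\pi(\mathsf x_s)$ at $y$. This gives the required $*$-homomorphism, and so $\pi(A)$ is a quotient of an exact $C^*$-algebra. Finally,
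\[
\Big\|\sum_sg\,1_s\,u_t\Big\|=\Big\|g\sum_{t\in T}u_t\Big\|\le\Big\|\sum_{t\in T}\lambda(t)\Big\|=2\sqrt{5-1}=4
\]
by the formula of Akemann and Ostrand \cite{AO}.
\end{proof}

\begin{Pro}\label{notnuc}
The inclusion $\pi(A)\subset M$ is not weakly nuclear.
\end{Pro}
\begin{proof}
The operators $1\otimes\rho(s)$ lie in $M'$. Put
\[
b:=\sum_{s\in S}\pi(\mathsf x_s)\otimes(1\otimes\rho(s))\in\pi(A)\odot M'.
\]
By Fell's absorption principle, $\lambda\otimes\rho$ is unitarily equivalent to $\lambda\otimes1$. Together with Lemma \ref{tree}, this gives
\[
\|b\|_{\min}=\Big\|\sum_s\pi(\mathsf x_s)\Big\|\le4.
\]
On the other hand, $\lambda(s)\rho(s)\delta_e=\delta_e$. So for $\xi:=1\otimes\delta_e$, (\ref{mass}) gives
\[
\sum_s\langle\pi(\mathsf x_s)(1\otimes\rho(s))\xi,\xi\rangle=\sum_s\int g\,1_s\,d\nu=5\int g\,d\nu\ge9/2.
\]
Hence the multiplication map on $\pi(A)\odot M'$ is not contractive for the minimal norm. The criterion in Subsection \ref{nuc} finishes the proof.
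\end{proof}

\begin{Thm}\label{main}
There exist $n\in\mathbb N$, a finitely generated group $\Gamma$, and a unital $*$-homomorphism $\pi\colon C^*(\mathbb F_n)\to\B(\ell^2)\vt L\Gamma$ with the following properties.
\begin{itemize}
\item[$(1)$] The map $\pi$ is nuclear.
\item[$(2)$] The range of $\pi$ is exact.
\item[$(3)$] The induced map on $C^*(\mathbb F_n)/\ker\pi$ is not weakly nuclear.
\end{itemize}
Moreover, there is a separable $C^*$-subalgebra $B$ of the target which contains the range of $\pi$, such that $\pi$ is nuclear as a map into $B$ and the induced map into $B$ is not nuclear.
\end{Thm}
\begin{proof}
The algebra $A$ is generated by finitely many unitaries, so it is a quotient of some $C^*(\mathbb F_n)$. Compose this quotient map with the $*$-homomorphism constructed above. Then (1), (2) and (3) follow from Proposition \ref{isnuc}, Lemma \ref{tree} and Proposition \ref{notnuc}, respectively.

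For the last statement, take a sequence of factorable maps which converges to $\pi$ in the point-norm topology. Let $B$ be the $C^*$-algebra generated by the range of $\pi$ and the images of the matrix algebras through which these maps factor. If the induced map into $B$ were nuclear, it would contradict (3).
\end{proof}

\begin{Rem}\upshape
In contrast to the case of u.c.p.\ maps, the target in Theorem \ref{main} cannot be replaced by a von Neumann algebra $M$ with a faithful normal tracial state. Indeed, suppose $\pi\colon A\to M$ is a nuclear unital $*$-homomorphism. Composing with the normal conditional expectation onto $P:=\pi(A)''$, we see that $\pi$ is weakly nuclear as a map into $P$. Then $P$ is injective and hence semidiscrete \cite[Section 9.3]{BO}. So the inclusion $\pi(A)\subset M$ is weakly nuclear.
\end{Rem}

\end{document}
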